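# Existence of optimal crystals in the Kohn–Sham local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the variable-cell geometry optimization problem of Kohn–Sham theory has a solution. The energy per nucleus, in the local density approximation, is minimized over the lattice, the nuclear positions and the electronic state. The competitors are all periodic structures with at most $K$ nuclei per cell, the nuclei of a non-centrosymmetric cell being counted twice. The minimum is attained, and only by three-dimensional crystals: no molecule, chain or slab is optimal. The proof combines concentration-compactness with an averaging argument that removes the electrostatic interaction between distant copies of a structure.

## 1. Introduction

Crystal structures are routinely predicted by minimizing the Kohn–Sham energy [14] over the unit cell and the positions of the nuclei. For fixed nuclei, the electronic problem is well understood. Molecular ground states in the local density approximation (LDA) were constructed by Le Bris [15] and by Anantharaman and Cancès [2], and spin-polarized ones by Gontier [12]. Periodic models of Hartree–Fock type were studied by Catto, Le Bris and Lions [8], and chains and slabs in [4, 6, 7].

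Much less is known when the nuclei move; see the surveys [5, 16]. Catto and Lions [9] proved that neutral molecules bind in Thomas–Fermi type and Hartree theories. Blanc [3] proved that an optimal periodic lattice exists in Thomas–Fermi–von Weizsäcker theory. These models have no Pauli principle. To our knowledge, the existence of an optimal lattice has remained open for the Kohn–Sham model.

We address this question for the LDA. The difficulty is that the cell may become infinite in one, two or three directions, so that the crystal falls apart into slabs, chains or molecules. One must show that such objects attract their own copies. The model has no van der Waals force, and the only attraction available comes from the overlap of the tails of the densities. It is exponentially small. It competes with the Pauli repulsion, and with electrostatic forces which have no definite sign and may be much larger.

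We show that the attraction wins. We stack copies of a structure, invert every second copy, and average over the stacking vector. The electrostatic interaction then cancels up to a negligible remainder. Averaging over relative orientations goes back to Lieb and Thirring [17], and a symmetry is used in the same spirit in [12] to cancel a Zeeman term. The comparison between a nonlinear overlap and the cost of orthogonalization is due, for finitely many orbitals without Coulomb forces, to Gontier, Lewin and Nazar [13]. To carry it out for metallic chains and slabs, we prove that the Fermi level lies strictly below the vacuum level, and we obtain decay estimates at the exact rate, uniformly in the quasi-momentum. For reduced Hartree–Fock chains, the first property was obtained by Cao [7] under a moment assumption.

Section 2 describes the model. In Section 3 we state the theorem and deduce it from seven lemmas, which are proved in Section 4.

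## 2. The periodic Kohn–Sham model

Let $\Lambda\subset\mathbb R^3$ be a discrete subgroup of rank $r\in\{0,1,2,3\}$. We write
$$X=\mathbb R^3/\Lambda=\mathbb T\times\mathbb R^d,\qquad d=3-r,$$
where $\mathbb T$ is a flat torus, and we denote by $y=y(x)\in\mathbb R^d$ the transverse coordinate. Ranks $0,1,2,3$ describe molecules, chains, slabs and crystals. Unless otherwise stated, integrals are over $X$ and traces are per cell.

We fix a finite set $\mathcal Z\subset(0,\infty)$ of charges. The nuclei are described by $\nu=\sum_{j=1}^nz_j\delta_{R_j}$, with $z_j\in\mathcal Z$ and distinct $R_j\in X$. A *state* is an operator $0\le\gamma\le1$ on $L^2(\mathbb R^3,\mathbb C^2)$ which commutes with $\Lambda$ and satisfies $\operatorname{Tr}(1-\Delta)\gamma<\infty$. We denote its Bloch fibers by $\gamma_k$, its density by $\rho$, and the density of $\nabla\gamma\nabla^*$ by $\tau$. The Hoffmann-Ostenhof and Lieb–Thirring inequalities read
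$$|\nabla\sqrt\rho|^2\le\tau,\qquad \int\rho^{5/3}\le C\int\tau. \tag{2.1}$$
The constant does not depend on $\Lambda$, as one sees by localizing in large balls (see [10]).

A *structure* is a triple $\mathcal S=(\Lambda,\nu,\gamma)$. We set $\sigma=\rho-\nu$, and call $\mathcal S$ *neutral* if $\int\sigma=0$.

The exchange-correlation function $g\in C^1([0,\infty))\cap C^2((0,\infty))$ is assumed to satisfy
$$g(0)=g'(0)=0,\qquad -Cs^{-2/3}\le g''(s)\le-cs^{-2/3}. \tag{2.2}$$
The basic example is Dirac's $g(s)=-c_Ds^{4/3}$. Integrating (2.2), we find that $-g(s)$ is comparable to $s^{4/3}$, that $|g'(s)|\le Cs^{1/3}$, and that
$$sg'(s)-g(s)\le-cs^{4/3},\qquad g(s)+g(t)-g(s+t)\ge c\,\frac{st}{(s+t)^{2/3}}. \tag{2.3}$$

Let $p_t$ and $p_t^X$ be the heat kernels of $\mathbb R^3$ and $X$, and let $P_t=e^{t\Delta}$ on $X$. Since $|x|^{-1}=4\pi\int_0^\infty p_t\,dt$, the Coulomb energy per cell is, in every rank,
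$$\mathcal C=2\pi\int_0^\infty\Big(\langle\sigma,P_t\sigma\rangle-p_t(0)\sum_jz_j^2\Big)dt\in(-\infty,+\infty]. \tag{2.4}$$
For $r=0$ this is the usual Coulomb energy, and for a neutral crystal it is the usual Ewald energy. For any $T>0$,
$$\mathcal C=\mathcal C_T+2\pi\int_T^\infty\|P_{t/2}\sigma\|_2^2\,dt-\frac{\sum_jz_j^2}{\sqrt{4\pi T}}. \tag{2.5}$$
Here $\mathcal C_T$ is the energy per cell for the pair potential $Y_T(x)=|x|^{-1}\operatorname{erfc}(|x|/2\sqrt T)$, without the self-interaction of the nuclei. The Kohn–Sham energy is
$$\mathcal E(\mathcal S)=\frac12\int\tau+\int g(\rho)+\mathcal C .$$

We fix arbitrary reference energies $\alpha:\mathcal Z\to\mathbb R$, and define the energy per nucleus
$$e(\mathcal S)=\frac1n\Big(\mathcal E(\mathcal S)-\sum_j\alpha(z_j)\Big).$$
A structure is *centrosymmetric* if $\nu$ and $\gamma$ are invariant under some point inversion, and *even* if this inversion is $x\mapsto-x$. Its *size* is $n$ if it is centrosymmetric, and $2n$ otherwise. We study
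$$e_K=\inf\{e(\mathcal S):\ \mathcal S\text{ neutral, of any rank, }1\le\operatorname{size}(\mathcal S)\le K\}. \tag{2.6}$$

For $r\le2$ we also need $\mathcal C$ in the form of a double integral. If $r=0$, set $w=|x|^{-1}$ and $\Gamma=0$. If $r\in\{1,2\}$, let $\bar p_t(y)$ be the average of $p_t^X$ over $\mathbb T$, let $t_0=2-r$, and set
$$w=4\pi\int_0^\infty\big(p_t^X-\mathbb 1_{t>t_0}\bar p_t\big)dt,\qquad h=4\pi\int_{t_0}^\infty\big(\bar p_t(0)-\bar p_t\big)dt,$$
$$\Gamma(y,\tilde y)=h(y)+h(\tilde y)-h(y-\tilde y).$$
Then $w$ is bounded below, has a Coulomb singularity, and decays exponentially. Moreover:

- For $r=2$, $h=b|y|$ with $b=2\pi/|\mathbb T|$, and $w$ has mean zero on each plane $y=\text{const}$.
- For $r=1$, $h\ge0$ is radial and subharmonic, $h=|\mathbb T|^{-1}\log(1+|y|^2)+O(1)$, and $|\nabla h|\le C/(1+|y|)$.

In both cases $-C\le\Gamma\le C+2\min(h(y),h(\tilde y))$. If $r=0$, or if $\mathcal S$ is neutral, then up to a constant depending only on $\Lambda$ and $\nu$,
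$$\mathcal C=\frac12\iint(w+\Gamma)\,\sigma\sigma, \tag{2.7}$$
the singular nuclear self-interactions being omitted.

For compactly supported $\rho$, this is Fubini's theorem. For general $\rho$, note that $\Gamma$ is the Gram kernel of the vectors $\Phi(y)=(\bar p_{t/2}(\cdot-y)-\bar p_{t/2})_{t>t_0}$ in $L^2(4\pi\,dt\,dx)$. The part of (2.4) involving $\bar p_t$ for $t>t_0$ equals $\frac12\|\int\Phi\sigma\|^2$. Let $\rho_R=\rho\mathbb 1_{|y|\le R}$. If $\iint\Gamma\rho\rho<\infty$, then $\int\Phi\rho_R$ is Cauchy. Conversely, if $\int\Phi\rho\in L^2$, its scalar product with $\int\Phi\rho_R$ is $\iint\Gamma\rho\rho_R$, because $\int_{t_0}^\infty|\nabla\bar p_t|\,dt$ is bounded. Since $\Gamma\ge-C$, the integrals $\iint\Gamma\rho_R\rho_R$ then stay bounded. So the two sides of (2.7) are finite together, and then equal.

## 3. An existence result for the periodic optimization problem

**Theorem 1.** *Assume (2.2). For every $K\ge1$, the infimum $e_K$ is finite and attained, and every minimizer has rank three. In particular, the energy per nucleus attains its minimum among neutral crystals of size at most $K$.*

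**Remark 1.** For $K=1$, the theorem gives every element an optimal Bravais lattice, the electronic state having the inversion symmetry of the lattice. A crystal with $n$ nuclei per cell and no symmetry is a competitor as soon as $K\ge2n$. With several species, the parameters $\alpha(z)$ select the composition, as in the convex hull construction of structure prediction.

**Remark 2.** The double counting comes from Lemma 6, where every second copy is inverted so that neighbours face each other with identical tails. We do not prove the analogous statement with a bound on $n$ alone, nor with a prescribed composition. The theorem also says nothing about the limit $K\to\infty$.

*Proof of Theorem 1.* We follow the concentration-compactness method [18]. The lemmas below are proved in Section 4. The first one prevents the nuclei from colliding and the cell from collapsing.

**Lemma 1.** *Let $\mathcal S$ be neutral with $n\le K$. Let $\delta$ be the minimum of $1$ and the distances between distinct nuclei of the periodic configuration in $\mathbb R^3$. Then*
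$$\mathcal E(\mathcal S)\ge\frac14\int\tau+\frac c\delta-C,$$
*with constants depending only on $K$, $\mathcal Z$ and $g$. Moreover, every structure of rank $r\ge1$ with finite energy is neutral.*

Thus $e_K$ is finite. Let $(\mathcal S_m)$ be a minimizing sequence. After extraction, $n$ and the charges do not depend on $m$. After translation, either all $\mathcal S_m$ are even and $n\le K$ (the *even case*), or $2n\le K$.

We call a family of structures *symmetric* if it consists of at most eight even members, called *central*, and of pairs of members exchanged by $x\mapsto-x$.

**Lemma 2.** *After extraction, there are a discrete group $\Lambda$ and an at most countable family $\mathcal S^i=(\Lambda,\nu^i,\gamma^i)$ such that:*

1. *the $n$ nuclei are shared among the $\nu^i$, some of which may vanish;*
2. *$\sum_i\operatorname{Tr}\gamma^i\le\sum_jz_j$ and $\sum_i\mathcal E(\mathcal S^i)\le\lim_m\mathcal E(\mathcal S_m)$;*
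3. *in the even case, the family is symmetric.*

We next study structures of low rank. A structure of rank $r\le2$, with finite energy and $\gamma\ne0$, is called a *ground state* if one of the following holds:

- $\gamma$ minimizes $\mathcal E$ among all states with the same trace;
- the structure is even, and $\gamma$ minimizes $\mathcal E$ among even states with the same trace.

A ground state of rank zero may be charged. The mean-field operator of a ground state is the form sum
$$H=-\tfrac12\Delta+V+g'(\rho),\qquad V=w*\sigma+\int\Gamma(\cdot,\tilde y)\,\sigma(d\tilde x).$$
The last term of $V$ is continuous, bounded below and $\rho$-integrable. Hence $-\Delta\le C(H+C)$.

The space $X$ has one end if $r\le1$ and two ends if $r=2$. We define the *vacuum level* $v\in(-\infty,+\infty]$ of an end by
$$v=0\quad(r=0),\qquad v=\int h\,\sigma\quad(r=1),\qquad v=2b\int(\pm y)_+\,\sigma\quad(r=2).$$
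By Fatou's lemma, $\liminf V\ge v$ at that end.

**Lemma 3.** *For a ground state there is $\mu\in\mathbb R$ such that*
$$\mathbb 1(H<\mu)\le\gamma\le\mathbb 1(H\le\mu).$$
*For every small $\lambda>0$ there is $\gamma^-=\gamma f(H)$, with $0\le f\le1$, such that $\operatorname{Tr}\gamma^-=\lambda$ and $\operatorname{Tr}(\mu-H)\gamma^-\le C\lambda^{1+1/r}$. For $r=0$, the last trace is zero.*

**Lemma 4.** *For a ground state, $\mu<v$ at every end.*

**Lemma 5.** *For a ground state there is $\kappa\in(0,\infty)$ such that $\int e^{2s|y|}\rho=\infty$ for $s>\kappa$, while for $s<\kappa$*
$$\rho\le C_se^{-2s|y|},\qquad\int e^{2s|y|}\tau<\infty,\qquad\|e^{s|y|}\sqrt\gamma\|<\infty .$$

These estimates lead to the binding inequality.

**Lemma 6.** *Let $\mathcal S$ be a neutral ground state of rank $r\le2$. There is a neutral structure $\mathcal S'$ of rank $r+1$, with the same proportions of nuclei and no larger size, such that $e(\mathcal S')<e(\mathcal S)$.*

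Finally, a minimizing sequence cannot dissociate into ions.

**Lemma 7.** *If $\Lambda=\{0\}$ in Lemma 2, the family can be chosen so that all its members are neutral.*

We can now conclude. By Lemma 1 if $\Lambda\ne\{0\}$, and by Lemma 7 otherwise, all the $\mathcal S^i$ are neutral. Those without nuclei are therefore empty. Let $n_i\ge1$ be the numbers of nuclei of the others. Each has size at most $K$: in the even case, a central member is centrosymmetric and a paired member satisfies $2n_i\le n$. Hence
$$ne_K\le\sum_in_i\,e(\mathcal S^i)\le ne_K,$$
and each nonempty $\mathcal S^i$ is a minimizer for (2.6).

Any minimizer of rank at most two would be, after a translation, a neutral ground state. This contradicts Lemma 6. ∎

## 4. Proofs of the lemmas

*Proof of Lemma 1.* Use (2.5) with $T=A^2\delta^2$. If $\delta<1$, the nuclear repulsion in $\mathcal C_T$ is at least $\frac12(\min\mathcal Z)^2\operatorname{erfc}(1/2A)/\delta$. We fix $A$ so large that this exceeds twice the last term of (2.5) in absolute value.

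We have $Y_T\le C|x|^{-1}e^{-2|x|/\delta}$. Summing over all nuclei $R\in\mathbb R^3$ and using Hölder's inequality,
$$\Big(\sum_RY_T(x-R)\Big)^{5/2}\le\Big(\sum_Re^{-|x-R|/\delta}\Big)^{3/2}\sum_RY_T(x-R)^{5/2}e^{3|x-R|/2\delta}.$$
The first factor is bounded, because the nuclei are $\delta$-separated. The integral of the second over $X$ is bounded as well. So the attraction in $\mathcal C_T$ is at most $C\|\rho\|_{5/3}$. The electronic repulsion is nonnegative, and $\int\rho^{4/3}\le C(\int\rho^{5/3})^{1/2}$. The lower bound follows from (2.1).

If $\int\sigma\ne0$, apply the Cauchy–Schwarz inequality on $\{|y|\le C\sqrt t\}$. It gives $\|P_{t/2}\sigma\|_2^2\ge ct^{-d/2}$ for large $t$, which is not integrable when $d\le2$. ∎

*Proof of Lemma 2.* By Lemma 1, the kinetic energies are bounded and the nuclei are uniformly separated. Hence the $X_m$ have uniformly positive injectivity radius, and $\sqrt{\rho_m}$ is bounded in $H^1(X_m)$. After extraction, $\Lambda_m$ converges locally to a discrete group $\Lambda$. A compact subset of $\mathbb R^3$ which injects into $X$ also injects into $X_m$ for large $m$.

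For any points $x_m\in X_m$, the translates of $\gamma_m$ by $-x_m$ converge weakly-$*$, along a subsequence, to a state for $\Lambda$. By the kinetic energy bound, the convergence holds locally in trace norm. The densities converge in $L^p_{\rm loc}$ for $p<3$, and the local kinetic energy is lower semicontinuous.

We apply this first to sequences which follow the nuclei. We then apply it repeatedly to a sequence which diverges from all the previous ones and carries at least half of the largest possible limiting mass in a unit ball. A diagonal argument gives mutually diverging sequences $x_m^i$ and profiles $\mathcal S^i$ with $\sum_i\operatorname{Tr}\gamma^i\le\sum_jz_j$.

Outside $\bigcup_{i\le J}B(x_m^i,R)$, the mass of $\rho_m$ in unit balls tends uniformly to zero when $m\to\infty$, then $R\to\infty$, then $J\to\infty$. By the $H^1$ bound, so does $\int\rho_m^{4/3}$ on that set. Therefore $\int g(\rho_m)\to\sum_i\int g(\rho^i)$.

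Now use (2.5) with $T=1$. The terms of $\mathcal C_1$ involving nuclei converge, because $Y_1$ decays rapidly. The kinetic energy and the electronic repulsion in $\mathcal C_1$ are nonnegative and locally lower semicontinuous. Finally, $P_{t/2}\sigma_m(x_m^i+\cdot)\to P_{t/2}\sigma^i$ pointwise, so Fatou's lemma applies to the integral in (2.5). This proves the energy inequality.

In the even case, suppose that the distance from $x_m^i$ to $-x_m^i$ in $X_m$ stays bounded. We then replace $x_m^i$ by a nearby point of $\frac12\Lambda_m/\Lambda_m$, a set with at most eight elements, and the profile is even. Otherwise we extract $x_m^i$ and $-x_m^i$ together. ∎

*Proof of Lemma 3.* Let $N=\operatorname{Tr}\gamma$, and let $\gamma'$ be a state of trace $N$ with compactly supported density. Differentiating the energy along the segment from $\gamma$ to $\gamma'$ gives $\operatorname{Tr}H\gamma\le\operatorname{Tr}H\gamma'$. In the even case we first symmetrize $\gamma'$, which does not change $\operatorname{Tr}H\gamma'$.

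The inequality extends to all states of trace $N$. To see this, cut off $\gamma'$ and restore its trace by mixing it with a fixed compactly supported state. The bathtub principle now gives the first assertion, with
$$\mu=\inf\{E:\operatorname{Tr}\mathbb 1(H\le E)\ge N\}.$$

If $\gamma\mathbb 1(H=\mu)\neq0$, take for $\gamma^-$ a multiple of this operator. Otherwise the spectrum of $H$ accumulates at $\mu$ from below. This is impossible for $r=0$, since $\mathbb 1(H<\mu)$ then has finite rank.

For $r\ge1$, the min-max values $\epsilon_j(k)$ of the fibers $H_k$ are Lipschitz in $k$. Let $j$ be the first index with $\max\epsilon_j\ge\mu$, which exists because $N<\infty$. The accumulation forces $\min\epsilon_j<\mu$. Hence, for small $\epsilon$, the function $\epsilon_j$ takes values in $(\mu-\epsilon,\mu)$ on a set of measure at least $c\epsilon^r$. We take for $\gamma^-$ a multiple of $\mathbb 1(\mu-\epsilon<H<\mu)$, with $\epsilon=C\lambda^{1/r}$. ∎

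*Proof of Lemma 4.* Call an end *closed* if $v>\mu$, and *open* otherwise. Since $g'(\rho)\in L^3$, we have $H\ge\mu+c$ on functions supported far enough in a closed end. Agmon's estimate [1] then gives $s_0>0$ such that
$$\int_{\rm end}e^{2s_0|y|}\big(|u|^2+|\nabla u|^2\big)\le C \tag{4.1}$$
for every normalized eigenfunction $u$ of any $H_k$ with eigenvalue at most $\mu$.

Suppose that some end is open. We lower the energy by moving a small charge $\lambda$ from the Fermi level to a bump in that end.

*Step 1: the trial state.* Let $A$ be large and $\theta$ small, and set
$$\beta=\frac{8-d}{6-d},\qquad \ell=A\lambda^{-1/(6-d)},\qquad L=\begin{cases}\lambda^{-10}&(r\le1),\\ \theta\lambda^{-3/5}&(r=2).\end{cases}$$
For a slab, write $M_\pm(s)=\int_{\pm y>s}\rho$. At an open end, the function
$$\Theta_\pm(s)=2b\int_s^\infty M_\pm$$
is finite. We work in the open end with the larger value of $\Theta_\pm(2L)$, and denote that value by $\Theta$. For an even slab we work symmetrically in both ends.

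Let $M$ be the mass of $\rho$ in $\{|y|\ge L/2\}$, in the ends that we use. For a slab, $M=o(1/L)$. Choose in these ends a shell $\Omega\subset\{L\le|y|\le2L\}$ of thickness $4\ell$ with $M_0:=\int_\Omega\rho\le CM\ell/L$. Then
$$M_0=O(\lambda^9)\quad(r\le1),\qquad M_0=o(\lambda)\quad(r=2).$$

Choose functions of $y$ with $\chi^2+\xi^2=1$ and gradients $O(1/\ell)$, where $\xi$ is supported in $\Omega$ and equals $1$ on its middle half. Let $\tilde\gamma=\gamma-\gamma^-$, and set
$$\psi=\xi\sqrt{\tilde\rho},\qquad \lambda'=\lambda+\|\psi\|_2^2 .$$
Let $\phi(y)$ be a normalized bump of width $\ell$ supported in $\{\chi=0\}$. For an even structure, use two opposite bumps. Put $\eta=\phi^2$.

Let $\gamma^+$ be the state of trace $\lambda'$ which occupies uniformly the orbitals $e^{ik\cdot x}\phi$, with a fixed spin and $|k|\le C\lambda^{1/r}$. For $r=0$ there is a single orbital. Its density is $\lambda'\eta$, and its kinetic energy is at most $C\lambda\ell^{-2}+C\lambda^2$. Then
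$$\gamma'=\chi\tilde\gamma\chi+\gamma^+$$
is an admissible state, and its density is $\rho+f$, with $f=\lambda'\eta-\rho^--\psi^2$.

*Step 2: the energy.* By concavity, and because $\rho^-+\psi^2=\rho$ on the support of $\eta$,
$$g(\rho+f)-g(\rho)\le g(\lambda'\eta)-g'(\rho)(\rho^-+\psi^2).$$
The IMS formula, (2.1) and (2.7) give
$$\begin{aligned}\mathcal E(\gamma')-\mathcal E(\gamma)\le{}&\operatorname{Tr}(\mu-H)\gamma^-+CM_0\ell^{-2}+\tfrac12\operatorname{Tr}(-\Delta\gamma^+)+\int g(\lambda'\eta)\\&-\tfrac12\|\nabla\psi\|_2^2-\int g'(\rho)\psi^2+\tfrac12\iint w\,ff+\mathcal R .\end{aligned}$$
Using $v\le\mu$, we may take
$$\mathcal R=\lambda'\int(V-v)\eta-\int(V-v)\psi^2+\tfrac12\iint\Gamma ff .$$

The Gagliardo–Nirenberg inequality on $X$ yields
$$\int|g'(\rho)|\psi^2\le CM_0^{1/3}\|\psi\|_3^2\le\tfrac14\|\nabla\psi\|_2^2+CM_0^{7/5}.$$
By Hardy's inequality, $\||w|*u^2\|_\infty\le C\|u\|_2\|u\|_{H^1}$. Since $\operatorname{Tr}(1-\Delta)\gamma^-\le C\lambda$, this gives
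$$\tfrac12\iint w\,ff\le C\lambda^2+\tfrac14\|\nabla\psi\|_2^2 .$$
Together with Lemma 3, we obtain
$$\mathcal E(\gamma')-\mathcal E(\gamma)\le\big(CA^{-2}-cA^{-d/3}\big)\lambda^\beta+\mathcal R+o(\lambda^\beta). \tag{4.2}$$
We fix $A$ so that the bracket is negative.

*Step 3: the remainder.* If $r\le1$, we average over the rotations of the bump in $\mathbb R^d$, and denote by $\bar\eta$ the average of $\eta$. As $V$ is bounded below on $\Omega$, the second term of $\mathcal R$ is at most $CM_0$.

For $r=0$, Newton's theorem gives $\int V\bar\eta\le C/L$. So the average of $\mathcal R$ is at most $o(\lambda^\beta)$.

For $r=1$, the assumption $v<\infty$ means that $\int h\rho<\infty$. The function $\varphi=h*\bar\eta-(h*\bar\eta)(0)$ is radial and subharmonic, hence nonnegative. It is $O(1/L)$ at the nuclei. Therefore
$$\int(V-v)\bar\eta=\int(w*\sigma)\bar\eta-\int\varphi\,\sigma\le \frac CL-\int\varphi\rho .$$
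Since $\int f=0$ and $h\ge0$, we have $\frac12\iint\Gamma ff\le\lambda'\int(h*\eta)(\rho^-+\psi^2)$. The average of the right side is at most $\lambda'\int\varphi\rho+C\lambda^2\log L$. The two terms containing $\varphi$ cancel, and the average of $\mathcal R$ is again at most $o(\lambda^\beta)$.

For $r=2$, we have $V-v=w*\sigma-\Theta_\pm(|y|)$ on $\Omega$. The function $\Theta_\pm$ is at least $\Theta$ there, and it varies by at most $C\ell M$ across $\Omega$. Moreover $\int(w*\sigma)\eta=0$, and $w*\sigma\ge-CM-Ce^{-cL}$ on $\Omega$. So the first two terms of $\mathcal R$ add up to at most $-\lambda\Theta+o(\lambda^{7/5})$.

The last term equals $b\int_{\mathbb R}Q(s)^2ds$, where $Q(s)=\int_{y>s}f$ satisfies $|Q|\le\lambda'$. For $|s|>2L$, we have $|Q|\le\min(\lambda,M_\pm)$ at an open end, and $|Q|\le C\lambda e^{-2s_0|s|}$ at a closed end, by (4.1). Hence
$$b\int Q^2\le C\lambda^2L+\lambda\Theta,\qquad \mathcal R\le C\theta\lambda^{7/5}+o(\lambda^{7/5}).$$

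In all cases, (4.2) is negative for a suitable position of the bump when $\theta$, and then $\lambda$, are small. This contradicts minimality. ∎

*Proof of Lemma 5.* By Lemma 4, (4.1) holds at every end. The eigenfunctions concerned then lie in a compact subset of $L^2$, so the rank of $\gamma_k$ is bounded uniformly in $k$. It follows that
$$\kappa:=\sup\Big\{s:\int e^{2s|y|}\rho<\infty\Big\}\ge s_0 .$$
The vacuum levels are finite, and $V+g'(\rho)$ is uniformly locally square integrable. Elliptic regularity turns a weighted $L^2$ bound on an eigenfunction into weighted $H^2$ and $L^\infty$ bounds. Thus $\rho$ decays exponentially, and at each end
$$W:=V+g'(\rho)-v=O(1/|y|).$$

We now use a convex weight, as in the work of Froese and Herbst [11]. For $s\ge s_0/2$, let $F=s(|y|-|y|^{1/2})$. Given $E\in\mathbb R$, split $e^F(-\Delta_y-E)e^{-F}$ into its symmetric and antisymmetric parts. Their commutator gives
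$$\|e^F(-\Delta_y-E)e^{-F}\phi\|_2^2\ge\int4D^2F(\nabla\phi,\overline{\nabla\phi})+\big(4D^2F(\nabla F,\nabla F)-\Delta^2F\big)|\phi|^2 .$$
For $|y|\ge1$, we have $D^2F\ge0$, $4D^2F(\nabla F,\nabla F)\ge\frac14s^3|y|^{-3/2}$, and $|\Delta^2F|\le Cs|y|^{-3}$. Hence
$$\|e^F(-\Delta_y-E)e^{-F}\phi\|_2^2\ge\frac{s^3}8\int|y|^{-3/2}|\phi|^2 \tag{4.3}$$
for all $\phi\in H^2$ supported in $\{|y|\ge R_0\}$, where $R_0$ is independent of $s$ and $E$. By Fourier expansion along $\mathbb T$, (4.3) holds on each Bloch fiber with $\Delta$ in place of $\Delta_y$.

Let $s<\kappa$. For almost every $k$, every occupied common eigenfunction $u$ of $\gamma_k$ and $H_k$ satisfies $e^{s|y|}u\in L^2$. At each end, apply (4.3) to $e^F\zeta u$, where $\zeta$ vanishes for $|y|\le R_1$ and equals $1$ for $|y|\ge R_1+1$. For large $R_1$ the term containing $W$ is absorbed, and we get
$$s^3\int_{|y|\ge R_1+1}|y|^{-3/2}e^{2F}|u|^2\le Ce^{2F(R_1+1)}. \tag{4.4}$$
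The constants $C$ and $R_1$ are independent of $s$, $k$ and $u$.

Elliptic regularity and the bound on the rank of $\gamma_k$ now give the three estimates of the lemma. If $\kappa$ were infinite, letting $s\to\infty$ in (4.4) would give $u=0$ for large $|y|$. Unique continuation would then give $u=0$, contrary to $\gamma\ne0$. ∎

*Proof of Lemma 6.* If $\mathcal S$ is centrosymmetric, we take it even. Fix
$$s<\kappa<s'<\tfrac43s.$$
For large $R$, put $\epsilon=e^{-sR}$. We write $O_*(\epsilon^2)$ for a quantity bounded by $CR^C\epsilon^2$.

Let $a$ belong to $\Omega_R=\{a\in X:\ ||y(a)|-R|\le1\}$, and define
$$I_jx=ja+(-1)^jx,\qquad j\in\mathbb Z .$$
These isometries of $X$ form a group. A subscript $j$ denotes transport by $I_j$.

We set $\Lambda'=\Lambda+\mathbb Za$ if $\mathcal S$ is even, and $\Lambda'=\Lambda+2\mathbb Za$ otherwise. The nuclei $\sum_j\nu_j$ are $\Lambda'$-periodic and invariant under the inversion $I_1$. The state constructed below has the same symmetries, so the size does not increase. We compute all energies per copy.

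*Step 1: the Pauli principle.* Define $\mathcal K(u_j)_j=\sum_j\sqrt{\gamma_j}\,u_j$, and let $S$ be the off-diagonal part of the block matrix $\mathcal K^*\mathcal K$. Lemma 5, applied with an exponent in $(s,\kappa)$, gives $\|S_{ij}\|\le(\epsilon/10)^{|i-j|}$ for large $R$. By the Neumann series, $(1+S)^{-1}=1+B$, where
$$\|B_{ij}\|\le\epsilon^{|i-j|}\quad(i\ne j),\qquad\|B_{ii}\|\le\epsilon^2 .$$
Since $\mathcal K^*\mathcal K\le1+S$, the operator
$$\tilde\gamma=\mathcal K(1+S)^{-1}\mathcal K^*=\sum_j\gamma_j+\sum_{i,j}\sqrt{\gamma_i}\,B_{ij}\sqrt{\gamma_j}$$
satisfies $0\le\tilde\gamma\le1$.

The density of a term in the last sum is bounded by $\|B_{ij}\|\sqrt{\rho_i\rho_j}$, and its kinetic density by $\|B_{ij}\|\sqrt{\tau_i\tau_j}$. So the kinetic energy per copy changes by $O(\epsilon^2)$. The density has the form $\sum_j(\rho+f)_j$, with $|f|\le C\epsilon e^{-s\max(|y|,R)}$.

To restore neutrality, we mix $\tilde\gamma$ with weight $O(R^3\epsilon^2)$ either with $0$ or with $\sum_j\gamma_j^*$. Here $\gamma^*$ is a fixed even state of trace $2\operatorname{Tr}\gamma$ with bounded, compactly supported density. This defines $\mathcal S'$. Its kinetic energy per copy is $\frac12\int\tau+O_*(\epsilon^2)$, and its density is $\sum_j(\rho+f)_j$, where now
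$$\int f=0,\qquad|f|\le CR^3\epsilon\,e^{-s\max(|y|,R)} . \tag{4.5}$$

*Step 2: exchange-correlation.* The densities are bounded, so $f$ contributes $O_*(\epsilon^2)$.

Since $s'>\kappa$, there are arbitrarily large $R$ for which some ball $\mathcal B$, of small fixed radius and centered on $\{|y|=R/2\}$, satisfies $\int_{\mathcal B}\rho\ge e^{-s'R}$. We use only these $R$. On $\mathcal B$ we have $\rho_0+\rho_1\le C\epsilon$. By (2.3), the exchange-correlation energy per copy is at most
$$\int g(\rho)+O_*(\epsilon^2)-c\,\epsilon^{-2/3}\int_{\mathcal B}\rho(x)\rho(a-x)\,dx .$$
The set $\Omega_R$ contains $\mathcal B+\mathcal B$ and has volume $O(R^2)$. So the average of the last integral over $a\in\Omega_R$ is at least $cR^{-2}e^{-2s'R}$.

*Step 3: electrostatics.* We first remove $f$, using (2.5) on $X'=\mathbb R^3/\Lambda'$ with $T=1$. By (4.5), its contribution to $\mathcal C_1$ is $O_*(\epsilon^2)$. For the long-range part, introduce the Hilbert seminorm $[u]^2=\int_1^\infty\|P_{t/2}u\|_{L^2(X')}^2dt$. We have
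$$\int_1^\infty\|\nabla p_{t/2}^{X'}\|_2^2\,dt\le p_1^{X'}(0)\le C,$$
so $[\delta_x-\delta_0]\le C|x|$, uniformly in $a$. Consequently $[\sum_ju_j]\le C\int(1+|y|)|u|$ whenever $\int u=0$. Applying this to $\sigma$ and $f$ shows that the long-range contribution of $f$ is also $O_*(\epsilon^2)$.

It remains to estimate the interaction between copies,
$$\lim_{T\to\infty}2\pi\int_0^T\sum_{j\ne0}\langle\sigma,P_t\sigma_j\rangle\,dt. \tag{4.6}$$
We average it over all $a$ with a fixed value of $|y(a)|=R'$. The average commutes with the limit, by monotone convergence in (2.5).

Let $\omega_\pm$ be the spherical average, in $\mathbb R^d$, of the image of $\sigma\otimes\sigma$ under $(x,\tilde x)\mapsto y\mp\tilde y$. The average of $\langle\sigma,P_t\sigma_j\rangle$ equals $|\mathbb T|^{-1}e^{t\Delta_y}\omega_\pm$, evaluated at radius $|j|R'$, with the sign $(-1)^j$.

The measures $\omega_\pm$ have total mass zero, and are $O(e^{-2s|y|})$ at infinity. By Newton's theorem, the radial solutions of $-\Delta U_\pm=\omega_\pm$ which vanish at infinity are integrable and are also $O(e^{-2s|y|})$ there. Moreover,
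$$\int_0^Te^{t\Delta}\omega_\pm\,dt=U_\pm-e^{T\Delta}U_\pm .$$
Summed over $j\ne0$, the first term gives $O(\epsilon^2)$. If $d\ge2$, the second gives $O(T^{-(d-1)/2})$ as $T\to\infty$. If $d=1$, its sum converges to
$$\frac1{2R'}\int(U_++U_-)=-\frac1{4R'}\iint\big((y-\tilde y)^2+(y+\tilde y)^2\big)\sigma\sigma=0,$$
by neutrality. Thus the average of (4.6) is $O(\epsilon^2)$.

Altogether, the average over $a\in\Omega_R$ of the energy per copy is at most
$$\mathcal E(\mathcal S)+CR^Ce^{-2sR}-cR^{-2}e^{-(2s'-2s/3)R}.$$
Since $s'<4s/3$, this is less than $\mathcal E(\mathcal S)$ for large $R$. Some $a\in\Omega_R$ therefore gives $e(\mathcal S')<e(\mathcal S)$. ∎

*Proof of Lemma 7.* Let $E=\lim\mathcal E(\mathcal S_m)$. Call a *dissociated configuration* a finite family of structures of rank zero which share the $n$ nuclei and carry at most $\sum_jz_j$ electrons in total. In the even case we require the family to be symmetric. Write $q_i=\int\sigma^i$.

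*Step 1: reduction to a finite family.* Consider a member without nuclei, with $N$ electrons. The Sobolev inequality and (2.1) give $\mathcal E\ge-CN^{5/3}$. The Hardy–Littlewood–Sobolev inequality gives $\mathcal C\le CN^{2/3}\int\rho^{4/3}$. By (2.3), there is therefore $N_*\in(0,1)$ such that
$$\frac d{dt}\frac{\mathcal E(t\gamma)}t\le\big(CN^{2/3}-ct^{-2/3}\big)\int\rho^{4/3}\le0\qquad\text{for }0<tN\le N_* .$$

Keep finitely many members, including the central ones and those with nuclei, so that the others carry at most $N_*$ electrons in total. If none of the others has negative energy, discard them. Otherwise one of them has the lowest energy per electron, because $\mathcal E/N\ge-CN^{2/3}$. Replace them all by a multiple of that member, or of that pair in the even case, with the same total number of electrons. This does not increase the energy. We obtain a dissociated configuration with $\sum_i\mathcal E(\mathcal S^i)\le E$.

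*Step 2: assembling a crystal.* Let $(\mathcal S^i)$ be any dissociated configuration, and choose distinct points $u_i\in\mathbb R^3/\mathbb Z^3$. In the even case, put the central members at half-periods and the pairs at opposite points.

For large $L$, cut off each $\gamma^i$ radially at distance $\sqrt L$ and multiply it by $1-L^{-6/5}$. Translate it, with its nuclei, by $Lu_i$, and repeat with period $L\mathbb Z^3$. Add the uniform state $L^{-6/5}\mathbb 1(|{-i\nabla}|\le p_F)$, where $p_F=O(L^{-3/5})$ is chosen to ensure neutrality. The result is a neutral crystal $\mathcal S_L$ of size at most $K$.

The uniform state has kinetic energy $O(L^{-6/5})$, and it lowers the exchange-correlation energy. Let $G$ be the periodic Coulomb potential of $\mathbb Z^3$ with mean zero. The uniform density does not contribute to the Coulomb energy written with $L^{-1}G(\cdot/L)$. Near the origin, $G(x)=|x|^{-1}+m_*+O(|x|^2)$, where by Ewald's formula
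$$m_*=-3+\sum_{l\in\mathbb Z^3\setminus\{0\}}\Big(\frac{\operatorname{erfc}(\sqrt\pi|l|)}{|l|}+\frac{e^{-\pi|l|^2}}{\pi|l|^2}\Big)=-2.837\ldots<0 .$$
It follows that
$$E\le\mathcal E(\mathcal S_L)\le\sum_i\mathcal E(\mathcal S^i)+\frac{\mathcal M}{2L}+\text{error},\qquad \mathcal M=m_*\sum_iq_i^2+\sum_{i\ne j}q_iq_jG(u_i-u_j). \tag{4.7}$$
The error is $o(1)$ in general. It is $o(1/L)$ if the $\rho^i$ and $\tau^i$ decay exponentially in the sense of Lemma 5.

In particular, every dissociated configuration has energy at least $E$. The configuration of Step 1 is therefore optimal, and each of its members with $\gamma^i\neq0$ is a ground state. By Lemma 5, the error in (4.7) is then $o(1/L)$. Hence $\mathcal M\ge0$ for every admissible choice of the $u_i$.

*Step 3: averaging.* Outside the even case, choose the $u_i$ independent and uniform. Since $G$ has mean zero, the expectation of $\mathcal M$ is $m_*\sum_iq_i^2$.

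In the even case, place the pairs at $\pm u$, with independent uniform $u$. Assign the central members to the eight half-periods by a uniformly random injection. Every difference $u_i-u_j$ is uniform, unless both members are central. Letting $x\to0$ in the identity
$$\sum_{u\in\{0,1/2\}^3}G(x+u)=2G(2x)$$
shows that the mean of $G$ over the seven nonzero half-periods is $m_*/7$. So the expectation of $\mathcal M$ is
$$m_*\sum_iq_i^2+\frac{m_*}7\Big[\Big(\sum_{\rm central}q_i\Big)^2-\sum_{\rm central}q_i^2\Big]\le\frac67\,m_*\sum_iq_i^2 .$$
As $m_*<0$ and $\mathcal M\ge0$, all the $q_i$ vanish. ∎
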